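\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\el}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Central limit theorem without invariance principle]{Optimal mixing rates for stationary processes satisfying the central limit theorem but not the weak invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giraudo and Voln\'y showed that the central limit theorem does not imply the weak invariance principle for $\beta$-mixing sequences with linear variance and all moments finite. The best mixing rate obtained so far was $n^{-q}$, $q<1$, and the $\rho$-mixing case was left open.

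We find the exact condition on the $\beta$-mixing rate and the marginal tail under which such an example exists. In particular, there is a bounded example with $\beta(n)\le1/n$, and none with $\beta(n)=o(1/n)$. We also construct $\rho$-mixing examples with $\sigma_n^2\sim n$, at every rate not excluded by the condition $\sum\rho(2^n)<\infty$. Finally, a $\phi$-mixing example shows that the hypothesis $\liminf\sigma_n^2/n>0$ cannot be removed from Herrndorf's theorem.
\end{abstract}
\maketitle

\section{Introduction and notations}

All processes below are real valued, strictly stationary, indexed by $\Z$ and defined on a probability space $(\Omega,\mathcal F,\mu)$. For such a process $X$ we put $S_n(X):=X_1+\dots+X_n$ and $\sigma_n(X):=\|S_n(X)\|_2$. The upper quantile function of $|X_0|$ is
\[Q_X(u):=\inf\{t\ge0:\mu(|X_0|>t)\le u\},\qquad 0<u<1.\]

The \emph{central limit theorem with normalization} $a_n$ is the convergence in law of $S_n(X)/a_n$ to a standard normal variable. The \emph{weak invariance principle} is the convergence in law of $(S_{\lfloor nt\rfloor}(X)/a_n)_{0\le t\le1}$ to a standard Brownian motion in $D[0,1]$. Equivalently, the polygonal interpolations converge in $C[0,1]$.

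For two $\sigma$-algebras $\mathcal A$, $\mathcal B$, let
\begin{align*}
\alpha(\mathcal A,\mathcal B)&:=\sup|\mu(A\cap B)-\mu(A)\mu(B)|,&
\phi(\mathcal A,\mathcal B)&:=\sup|\mu(B\mid A)-\mu(B)|,\\
\beta(\mathcal A,\mathcal B)&:=\tfrac12\sup\sum_{i,j}|\mu(A_i\cap B_j)-\mu(A_i)\mu(B_j)|,&
\rho(\mathcal A,\mathcal B)&:=\sup|\operatorname{Corr}(f,g)|.
\end{align*}
Here $A\in\mathcal A$ (with $\mu(A)>0$ for $\phi$), $B\in\mathcal B$, $(A_i)$ and $(B_j)$ are finite partitions from $\mathcal A$ and $\mathcal B$, $f\in\el^2(\mathcal A)$ and $g\in\el^2(\mathcal B)$. One has $2\alpha\le\beta\le\phi$ and $\rho\le2\sqrt\phi$. The choice $\mathcal A=\sigma(X_t,t\le0)$, $\mathcal B=\sigma(X_t,t\ge n)$ defines $\alpha_X(n)$, $\beta_X(n)$, $\rho_X(n)$ and $\phi_X(n)$. Mixing in one of these senses means that the corresponding coefficient tends to $0$.

A \emph{rate} is a non-increasing sequence $b=(b_n)_{n\ge1}$ in $(0,1]$ which tends to $0$. For a rate $b$ and a non-increasing function $Q\ge0$ on $(0,1)$, we set
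\[b^{-1}(u):=\min\{n\ge1:b_n\le u\},\qquad
\Lambda(b,Q):=\limsup_{u\to0}u\,b^{-1}(u)\,Q(u)^2 .\]
We write $a_n\asymp a'_n$ if $a_n/a_n'$ is bounded away from $0$ and $\infty$.

Our first two results show that $\Lambda$ decides whether the central limit theorem implies the weak invariance principle.

\begin{theo}\label{A}
Let $b$ be a rate and let $Q\colon(0,1)\to[1,\infty)$ be non-increasing, with $\Lambda(b,Q)>0$. There is a centered process $Y$ such that:
\begin{enumerate}[label=\alph*)]
\item $Y$ satisfies the central limit theorem with normalization $\sqrt n$;
\item $Y$ does not satisfy the weak invariance principle with normalization $\sqrt n$;
\item $\sigma_n(Y)^2\asymp n$, and $\sigma_n(Y)^2/n\to1$ if $\Lambda(b,Q)=\infty$;
\item $\beta_Y(n)\le b_n$ for all $n\ge1$;
\item $Q_Y\le2Q$.
\end{enumerate}
\end{theo}

\begin{theo}\label{B}
Let $b$ be a rate. Suppose that $\alpha_Y(n)\le b_n$ for all $n$, and that $Y$ satisfies the central limit theorem with normalization $\sqrt n$. Then the weak invariance principle with normalization $\sqrt n$ holds in each of the following cases:
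\begin{enumerate}[label=(\roman*)]
\item $\Lambda(b,Q_Y)=0$;
\item $\Lambda(b,Q_Y)<\infty$ and $\sigma_n(Y)^2/n\to1$.
\end{enumerate}
\end{theo}

Since e) gives $\Lambda(b,Q_Y)\le4\Lambda(b,Q)$, both conditions on $\Lambda$ in Theorem~\ref{A} are necessary. For the usual moment assumptions this reads as follows.

\begin{cor}\label{cor}
Let $b$ be a rate. A centered process satisfying a), b), d) and $\sigma_n(Y)^2\asymp n$ can be found
\begin{enumerate}[label=(\roman*)]
\item with $Y_0$ bounded if and only if $\limsup nb_n>0$;
\item with $Y_0$ bounded and $\sigma_n(Y)^2/n\to1$ if and only if $\limsup nb_n=\infty$;
\item with $Y_0\in\el^p$, for a given $p\in(2,\infty)$, if and only if $\limsup n^{p/(p-2)}b_n=\infty$;
\item with all moments finite if and only if $\limsup n^sb_n=\infty$ for every $s>1$.
\end{enumerate}
\end{cor}

The next theorem answers the question on $\rho$-mixing left open in \cite{GV}.

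\begin{theo}\label{C}
Let $r$ be a rate such that $R(n):=\sum_{j\le n}r_j/j\to\infty$, or equivalently $\sum_nr_{2^n}=\infty$. Let $b$ be any rate. There is a centered process $Y$ satisfying a), b), d) and:
\begin{enumerate}
\item[c')] $\sigma_n(Y)^2/n\to1$;
\item[f)] $\rho_Y(n)\le r_n$ for all $n\ge1$.
\end{enumerate}
Suppose moreover that $b_n=1/n$, and that $G\colon[0,\infty)\to[1,\infty)$ is non-decreasing, with $\sup_xG(2x)/G(x)<\infty$ and
\begin{equation}\label{G}
\liminf_{n\to\infty}G(n)\,e^{-R(n)/606}=0.
\end{equation}
Then $Y$ can be chosen so that, in addition, $\E[Y_0^2G(|Y_0|)]<\infty$.
\end{theo}

For $\phi$-mixing sequences, Herrndorf \cite{He} proved that the central limit theorem implies the weak invariance principle when $\liminf\sigma_n^2/n>0$. This hypothesis is needed.

\begin{theo}\label{D}
There is a centered, square integrable, $\phi$-mixing process $Y$ with $\sigma_n(Y)\to\infty$ which, with normalization $\sigma_n(Y)$, satisfies the central limit theorem but not the weak invariance principle.
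\end{theo}

\begin{rem}
Giraudo and Voln\'y \cite{GV} obtained a), b) and $\sigma_n^2\asymp n$ with all moments finite and $\beta(n)=O(n^{-q})$, for any given $q<1/2$. Giraudo \cite{Gi} extended this to $q<1$. Corollary~\ref{cor} reaches $q=1$ with bounded variables. With all moments finite it allows summable rates, such as $n^{-1}e^{-\sqrt{\log n}}$. Taking $b$ constant on very long intervals in (ii) gives a bounded version of Theorem~A' of \cite{GV}.
\end{rem}

\begin{rem}
Doukhan, Massart and Rio \cite{DMR} proved the invariance principle under the condition $\int_0^1\alpha^{-1}(u)Q_Y(u)^2du<\infty$. Merlev\`ede and Peligrad \cite{MP} proved it, with normalization $\sqrt{\pi/2}\,\E|S_n|$, when $\liminf\sigma_n^2/n>0$ and $n\int_0^{\alpha(n)}Q_Y^2\to0$. The necessity in (i), (iii) and (iv) of Corollary~\ref{cor} can also be read from their theorem. Theorem~\ref{B} assumes the central limit theorem, but its quantile condition is weaker and it covers the endpoint (ii). Weak-type quantities similar to $\Lambda$ are used for strong approximations in \cite{MR}.
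\end{rem}

\begin{rem}
By a theorem of Shao \cite{Sh88,Sh89}, the weak invariance principle holds if $\sigma_n\to\infty$ and $\sum\rho(2^n)<\infty$. Hence the assumption on $r$ in Theorem~\ref{C} is optimal. Shao \cite{Sh89}, extending Peligrad's central limit theorem \cite{Pe87}, also obtained it when $\E[Y_0^2G(|Y_0|)]<\infty$ and $G(n)\ge e^{CR(n)}$ for a suitable absolute constant $C$. So \eqref{G} is optimal up to the constant in the exponent, whose best value we do not determine. Bradley's $\rho$-mixing examples \cite{Br87} lie at the same borderline, but they violate the central limit theorem itself. See \cite{Ma} for recent work on that question.
\end{rem}

\begin{rem}
Theorem~\ref{D} contradicts Iosifescu's conjecture that $\phi$-mixing, finite variance and $\sigma_n\to\infty$ imply the weak invariance principle (see \cite{Pe85}). That an example with $\liminf\sigma_n^2/n=0$ would refute it was observed by Herrndorf \cite{He}. We recall, but cannot give a reference for, a 2026 announcement of a machine-generated counter-example to the related conjecture of Ibragimov, based on bounded causal feedback and rare spikes. We therefore claim no priority for the failure of these conjectures, or for the use of bounded feedback. Our proof relies on nothing from that announcement. We do not determine the optimal $\phi$-mixing rate.
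\end{rem}

\medskip
\centerline{\textbf{About the method of proof}}
\smallskip

As in \cite{GV}, the examples of Theorems~\ref{A} and~\ref{C} are sums of an i.i.d.\ sequence and an independent process $h$, whose partial sums make rare, short excursions of height of order $\sqrt n$. In Theorem~\ref{A}, overlapping excursions are deleted, which keeps $h$ under the prescribed quantile function. Their lengths are spread over many dyadic scales, which makes their variance negligible.

Such excursions cannot be $\rho$-mixing, because the beginning of one predicts its continuation. In Theorem~\ref{C} the steps of an excursion are therefore separated by independent gaps with slowly varying tails, and the excursions form a Poisson process. Its Fock space representation reduces the maximal correlation to an estimate for one excursion. We prove this estimate with the weights used by Schur for Hilbert's inequality.

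In Theorem~\ref{D} we repeatedly subtract a truncated moving average from a Gaussian noise. The reductions of the variance accumulate linearly, whereas the influences of the past accumulate in squares. The second effect is the one behind the square summability condition of Johansson and \"Oberg \cite{JO}.

Three standard facts will be used.
\begin{enumerate}[label=(F\arabic*)]
\item If the $\sigma$-algebras $\mathcal A_i\vee\mathcal B_i$, $i\ge1$, are independent, then $\rho(\bigvee\mathcal A_i,\bigvee\mathcal B_i)=\sup_i\rho(\mathcal A_i,\mathcal B_i)$. For $\beta$ and $\phi$, the coefficient of $(\bigvee\mathcal A_i,\bigvee\mathcal B_i)$ is at most the sum of the individual coefficients \cite[Theorem~5.1]{Br05}.
\item If $\mathcal B_1,\mathcal B_2,\mathcal B_3$ are independent and $A$ is an atom of $\mathcal B_2$, then $\beta(\mathcal B_1\vee\mathcal B_2,\mathcal B_2\vee\mathcal B_3)\le2(1-\mu(A))$; see the proof of Lemma~5 in \cite{GV}.
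\item Put $\Delta_n(X,\ell):=\max\{|S_j(X)-S_i(X)|:0\le i\le j\le n,\ j-i\le\ell\}$. If $X$ satisfies the weak invariance principle with normalization $a_n$ and $\ell_n=o(n)$, then $\Delta_n(X,\ell_n)/a_n\to0$ in probability \cite[Theorem~8.2]{Bi}.
\end{enumerate}
Throughout, $m=(m_t)$ is a sequence of independent symmetric signs, independent of all the other variables.

\section{Proof of Theorems \ref{A} and \ref{B}}

\subsection{Construction of $h$}

Write $\Lambda=\Lambda(b,Q)$. If $\Lambda<\infty$, put $J_k:=1$ and $\kappa:=\Lambda/400$. If $\Lambda=\infty$, put $J_k:=k$ and $\kappa:=1$. Given $u_k\in(0,1)$, define
\[B_k:=b^{-1}(u_k),\quad \ell_k:=\lfloor2^{-J_k-2}B_k\rfloor,\quad L_k:=2^{J_k}\ell_k,\quad p_k:=\frac{u_k}{12L_k},\quad H_k:=\sqrt{\frac{\kappa}{p_k}}.\]
Since $b^{-1}(u)\to\infty$ as $u\to0$, we can choose the $u_k$ recursively so that
\[\ell_1\ge1,\qquad \ell_{k+1}\ge L_k,\qquad u_{k+1}\le u_k/2,\qquad u_kB_kQ(u_k)^2\ge96\kappa4^{J_k}.\]
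Then $B_k/8\le L_k\le B_k/4$, and
\begin{equation}\label{amplitude}
\Big(\frac{H_k}{\ell_k}\Big)^2=\frac{12\kappa4^{J_k}}{u_kL_k}\le Q(u_k)^2 .
\end{equation}

Let $\xi_{k,s}$, $k\ge1$, $s\in\Z$, be independent. The variable $\xi_{k,s}$ equals $0$ with probability $1-p_k$, and is otherwise uniform on $\{\pm1,\dots,\pm J_k\}$. If $\xi_{k,s}\ne0$, we call $(k,s)$ a \emph{seed} of level $k$, with interval $I_{k,s}:=(s,s+L_k]\cap\Z$. With $\ell:=2^{|\xi_{k,s}|-1}\ell_k$, its \emph{wave} is the function
\[\operatorname{sgn}(\xi_{k,s})\,\frac{H_k}\ell\,\big(\one_{(s,s+\ell]}-\one_{(s+\ell,s+2\ell]}\big)\]
on $\Z$. The wave has sum zero and is supported in $I_{k,s}$.

A seed of level $k$ is \emph{retained} if its interval meets the interval of no other seed of level at least $k$. Thus retained seeds have disjoint intervals. Given that $(k,s)$ is a seed, the probability that it is not retained is at most
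\begin{equation}\label{discard}
\sum_{l\ge k}2L_lp_l\le u_k/3 .
\end{equation}
Let $h$ be the sum of the waves of the retained seeds, and let $Y:=m+h$.

\subsection{Mixing rates}

The value $h_t$ is a function of the $\xi_{l,s}$ with $t-2L_l<s<t+L_l$. Hence $(h_t)_{t\le0}$ and $(h_t)_{t\ge n}$ share only the variables $\xi_{l,s}$ with $n-2L_l<s<L_l$. Let $k$ be the least index with $3L_k>n$. The shared variables all vanish, except with probability at most $\sum_{l\ge k}3L_lp_l\le u_k/2$. By (F1) and (F2), $\beta_Y(n)\le u_k$. As $n<3L_k<b^{-1}(u_k)$, we have $u_k<b_n$. This proves d).

\subsection{Proof of non-tightness}

Let $n_k:=2\lceil1/p_k\rceil$, so that $L_k=o(n_k)$ and $H_k^2\ge\kappa n_k/4$. With probability at least $1-e^{-1}$ there is a seed $(k,s)$ with $0\le s<n_k/2$. By \eqref{discard}, the expected number of such seeds which are not retained tends to $0$. On the first half of a retained wave of level $k$, the sum of $h$ is $\pm H_k$. Therefore
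\[\liminf_{k\to\infty}\mu\big(\Delta_{n_k}(h,L_k)\ge\tfrac12\sqrt{\kappa n_k}\big)\ge1-e^{-1}.\]
By Donsker's theorem and (F3), $\Delta_{n_k}(m,L_k)/\sqrt{n_k}\to0$ in probability. So $Y$ violates the conclusion of (F3), and b) holds.

\subsection{Proof of a), c) and e)}

If $t$ lies in the interval of a retained seed, let $g_t$ be the sum of its wave over $(-\infty,t]$. Otherwise let $g_t:=0$. Then $g$ is a finite stationary process and $h_t=g_t-g_{t-1}$. Hence $S_n(h)/\sqrt n\to0$ in probability, which gives a).

Consider a wave of level $k$ and half-length $\ell$. Its sum over $[1,N]$ is at most $H_k\min(1,N/\ell)$ in absolute value, and it is non-zero for at most $4\ell$ positions $s$. Given all the $|\xi_{k,s}|$, the retained seeds are determined and their signs are independent and symmetric. Thus $h$ is centered and
\begin{equation}\label{varA}
\frac{\sigma_N(h)^2}N\le4\kappa\sum_{k\ge1}\frac1{J_k}\sum_{j=0}^{J_k-1}\min\Big(\frac{2^j\ell_k}N,\frac N{2^j\ell_k}\Big).
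\end{equation}
Each half-length $2^j\ell_k$ is at least twice the preceding one, so the sum of all the minima is at most $4$. Hence $N\le\sigma_N(Y)^2\le(1+16\kappa)N$. As $N\to\infty$, the first $k_0$ levels contribute $o(1)$ to \eqref{varA}, and the others contribute at most $16\kappa/J_{k_0}$. When $J_k=k$, this gives $\sigma_N(Y)^2/N\to1$. So c) holds.

By \eqref{amplitude}, $|h_0|>Q(u)$ is possible only if $0$ lies in the interval of a seed whose level $k$ satisfies $u_k<u$. This has probability at most $\sum_{k:u_k<u}L_kp_k\le u$. Hence $Q_Y\le1+Q\le2Q$, and Theorem~\ref{A} is proved.

\subsection{Proof of Theorem \ref{B}}

Write $S_n=S_n(Y)$. For $\eta\in(0,1)$, let $q=q(n,\eta)$ be the least positive integer with $b_q\le\eta q/n$. As $n\to\infty$, we have $q\to\infty$ and $q=o(n)$.

\begin{lem}\label{modulus}
In both cases, $\displaystyle\lim_{\eta\to0}\limsup_{n\to\infty}\mu\big(\Delta_n(Y,2q)>\sqrt n\big)=0$.
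\end{lem}

\begin{proof}
Fix $\eta$ and $\Gamma>\Lambda(b,Q_Y)$, and put $u:=\eta q/n$, which tends to $0$. For large $n$, the minimality of $q$ gives $b_{q-1}>u/2$. So for $v\le u/2$ we have $b^{-1}(v)\ge q$, and therefore $Q_Y(v)\le\sqrt{\Gamma/(qv)}$. Let
\[M:=\sqrt{\frac{2\Gamma}{qu}}=\frac1q\sqrt{\frac{2\Gamma n}\eta},\qquad V_n:=\sum_{i=1}^n(|Y_i|-M)_+ .\]
Since $M\ge Q_Y(u/2)$, we get $\E V_n\le n\int_0^{u/2}Q_Y\le\sqrt{2\Gamma\eta n}$. Thus
\begin{equation}\label{Vn}
\mu(V_n>\sqrt n/3)\le3\sqrt{2\Gamma\eta}.
\end{equation}

In case (i), take $\Gamma:=\eta/72$. Then $\Delta_n(Y,2q)\le2qM+V_n=\sqrt n/3+V_n$, and \eqref{Vn} concludes.

In case (ii), keep $\Gamma$ independent of $\eta$. Put $d:=\lceil\sqrt n/(6M)\rceil$ and $C:=12\sqrt{2\Gamma/\eta}$, so that $d=o(n)$ and $2q/d\le C$. An interval of at most $2q$ integers consists of at most $C$ blocks $(jd,(j+1)d]$ and at most $2(d-1)$ further integers. Hence
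\[\Delta_n(Y,2q)\le C\max_{1\le j\le n/d}|S_{jd}-S_{(j-1)d}|+\sqrt n/3+V_n .\]
The central limit theorem and $\E S_k^2/k\to1$ imply that $(S_k^2/k)_{k\ge1}$ is uniformly integrable. So for every $\delta>0$,
\[\frac nd\,\mu(|S_d|>\delta\sqrt n)\le\delta^{-2}\,\E\Big[\frac{S_d^2}d\,\one\Big\{\frac{S_d^2}d>\delta^2\frac nd\Big\}\Big]\to0 .\]
The maximum above, divided by $\sqrt n$, therefore tends to $0$ in probability, and \eqref{Vn} concludes again.
\end{proof}

We now follow the classical proof of Ottaviani's inequality. Take $\lambda\ge1$ so large that $\mu(|S_k|>\lambda\sqrt k)\le1/2$ for all $k$, and let $x:=\lambda\sqrt n$. For $1\le j<\lfloor n/q\rfloor$, let $A_j$ be the event that $j$ is the first index with $|S_{jq}|>3x$. Let $A'_j:=\{|S_n-S_{(j+1)q}|\le x\}$. Then
\[\mu(A_j\cap A'_j)\ge\mu(A_j)/2-b_q .\]
Outside the event $F:=\{\Delta_n(Y,2q)>x\}$, the event $A_j\cap A_j'$ implies $|S_n|>x$, and $\max_{k\le n}|S_k|>4x$ implies that some $A_j$ occurs. The $A_j$ are disjoint and $nb_q/q\le\eta$, so
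\[\mu\Big(\max_{k\le n}|S_k|>4x\Big)\le2\mu(|S_n|>x)+3\mu(F)+2\eta .\]
Let $n\to\infty$ and then $\eta\to0$. By Lemma~\ref{modulus} and the central limit theorem,
\[\limsup_{n\to\infty}\mu\Big(\max_{k\le n}|S_k|>4\lambda\sqrt n\Big)\le4e^{-\lambda^2/2}=o(\lambda^{-2}).\]
For a stationary sequence this implies tightness \cite[Theorem~8.4]{Bi}.

It remains to identify the finite dimensional limits. Given finitely many consecutive increments of $S_{\lfloor nt\rfloor}/\sqrt n$, delete the first $\lfloor\sqrt n\rfloor$ terms of each. The changes tend to $0$ in probability. The shortened increments are asymptotically normal, and they are asymptotically independent because $\alpha_Y(n)\to0$. Theorem~\ref{B} follows.

\subsection{Proof of Corollary \ref{cor}}

We have $\Lambda(b,1)=\limsup nb_n$, which gives (i) and (ii).

If $b_n=O(n^{-p/(p-2)})$ and $Y_0\in\el^p$, then $b^{-1}(u)=O(u^{2/p-1})$ and $uQ_Y(u)^p\to0$. So $\Lambda(b,Q_Y)=0$, and Theorem~\ref{B} gives the necessity in (iii) and (iv).

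For sufficiency, let $\pi_k:=p$ in case (iii) and $\pi_k:=k+2$ in case (iv). Since $b^{-1}(b_n/2)>n$, there are $u_k\downarrow0$ with $u_k^{1-2/\pi_k}b^{-1}(u_k)\ge8^k$. The function
\[Q:=1+\sum_k2^{-k}u_k^{-1/\pi_k}\one_{(0,u_k]}\]
has the required moments, and $u_kb^{-1}(u_k)Q(u_k)^2\ge2^k$. Theorem~\ref{A} applies.

\section{Proof of Theorem \ref{C}}

\subsection{Construction of one component}

Let $M$ be an integer so large that $e^{R(M)/202}\ge4$. Let $K^*$ be the largest power of $2$ with $4K^*\le e^{R(M)/202}$. Since $R(M)\le1+\log M$, we have
\begin{equation}\label{Kstar}
\tfrac18e^{R(M)/202}\le K^*\le M/4 .
\end{equation}
Put $z_t:=r_{4K^*t}/(200t)$ for $1\le t\le M$, and $z_t:=0$ for $t>M$. Let $D$ be a random variable with values in $\{1,\dots,M\}\cup\{\infty\}$ such that
\[\mu(D=t\mid D\ge t)=z_t,\qquad t\ge1 .\]
Let $\eta:=\mu(D=\infty)>0$ and $a:=4K^*$. As $r_{at}/t\ge\sum_{s=at}^{at+a-1}r_s/s$, we have
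\[200\sum_tz_t\ge R(M)-R(a-1)\ge R(M)-2\log a\ge200\log a .\]
Therefore
\begin{equation}\label{eta}
\eta=\prod_t(1-z_t)\le\frac1{4K^*}.
\end{equation}

Fix an integer $1\le K\le K^*$. A \emph{cluster} is a family of integers $x=(x_i)_{i\in I}$, labelled by a non-empty interval $I\subset\{1,\dots,2K\}$, whose gaps $x_{i+1}-x_i$ lie in $\{1,\dots,M\}$. Its diameter is less than $2KM\le M^2$. We call it \emph{complete} if $I=\{1,\dots,2K\}$. On the countable set of clusters, define a shift invariant measure by
\[\nu(\{x\}):=\eta^{\one\{1\notin I\}+\one\{2K\notin I\}}\prod_{i:\ i,i+1\in I}\mu(D=x_{i+1}-x_i).\]
The product form gives the following description.
\begin{enumerate}
\item[(P)] For each label $i$ and each $s\in\Z$, the restriction of $\nu$ to $\{x:i\in I,\ x_i=s\}$ is a probability measure. Under it, the successive gaps to the right and to the left of $x_i$ are independent copies of $D$. On each side the cluster stops at the first infinite gap, or when the labels run out.
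\end{enumerate}

Let $p,H>0$, and let $\mathcal N=(\mathcal N_x)$ be independent Poisson variables with means $p\nu(\{x\})$. Put $\varepsilon_i:=1$ for $i\le K$ and $\varepsilon_i:=-1$ for $i>K$. The \emph{component} with parameters $(M,K,p,H)$ is the stationary process
\[X_t:=\frac HK\sum_x\mathcal N_x\sum_{i\in I}\varepsilon_i\one\{x_i=t\}.\]
It is $M^2$-dependent. It is centered, by (P) and because $\sum_i\varepsilon_i=0$.

\subsection{Mixing rates}

\begin{lem}\label{hit}
Let $u\ge0$ and $y\ge1$ be integers. Let $D_1,D_2,\dots$ be independent, where $D_1$ has the law of $D$ given $D>u$ and the others have the law of $D$. Put $T_j:=D_1+\dots+D_j-u$. Then
\[\mu\big(y\le T_j<2y\text{ for some }j\le2K^*\big)\le\frac{12\,r_y}{200}\cdot\frac y{\max(y,u)} .\]
\end{lem}

\begin{proof}
If $u\ge y$, the event forces $D_1<u+2y$. This has probability at most $\sum_{t=u+1}^{u+2y}z_t\le2yr_y/(200u)$.

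Suppose that $u<y$, and let $\tau:=\min\{j:D_j>y\}$. The variable $D_\tau$ has the law of $D$ given $D>y$. If the event occurs with some $j\ge\tau$, then $D_\tau<3y$. This has probability at most $\sum_{t=y+1}^{3y}z_t\le2r_y/200$.

If the event occurs with some $j<\tau$, then $D_1+\dots+D_j\ge y$. The gaps not exceeding $y/(4K^*)$ contribute at most $y/2$ to this sum. Hence
\[W:=\sum_{i<\tau}D_i\one\{D_i>y/(4K^*)\}\ge y/2 .\]
Summing a geometric series over $i\ge2$, we find
\[\E W\le\sum_{y/(4K^*)<t\le y}t\Big(\mu(D_1=t)+\frac{\mu(D=t)}{\mu(D>y)}\Big).\]
In this range $tz_t\le r_y/200$, and $\mu(D_1=t)\le z_t$. Since $(1-z_s)^2\ge1-1/s$ and $z_t\le1/2$, we also have
\[\frac{\mu(D=t)}{\mu(D>y)}=z_t\prod_{s=t}^y(1-z_s)^{-1}\le2z_t\sqrt{y/t}.\]
Thus $\E W\le5yr_y/200$, and $\mu(W\ge y/2)\le10r_y/200$. Adding the two bounds proves the lemma.
\end{proof}

\begin{propo}\label{mixC}
For every component and every $n\ge1$,
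\[\rho_X(n)\le r_n\qquad\text{and}\qquad\beta_X(n)\le2pM^2\one\{n\le M^2\}.\]
\end{propo}

\begin{proof}
The \emph{past trace} of a cluster is the labelled family of its points in $(-\infty,0]$. Its \emph{future trace} is the labelled family of its points in $[n,\infty)$. Let $\mathcal C$ be the set of clusters for which both traces are non-empty.

The sequences $(X_t)_{t\le0}$ and $(X_t)_{t\ge n}$ share only the variables $\mathcal N_x$, $x\in\mathcal C$. The set $\mathcal C$ is empty if $n>M^2$. In any case its elements have a point in $(-M,0]$, so $\nu(\mathcal C)\le2KM\le M^2$ by (P). The bound on $\beta$ follows from (F2).

Let $\mathcal H_-$ be the subspace of $\el^2(\nu)$ of functions which depend only on the past trace and vanish when it is empty. Define $\mathcal H_+$ in the same way from the future trace. We claim that
\begin{equation}\label{oneparticle}
|\langle f,f'\rangle|\le r_n\|f\|\,\|f'\|,\qquad f\in\mathcal H_-,\quad f'\in\mathcal H_+ .
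\end{equation}

For $x\in\mathcal C$, let $-u$ be the last point of its past trace, let $U:=n+u$, and let $V\ge n$ be the first point of its future trace. Condition $\nu$ on a given non-empty past trace. By (P), the subsequent points of the cluster are among the $T_j$, $j\le2K^*$, of Lemma~\ref{hit}. For $y=2^ln$, $l\ge0$, we have $U\le2\max(y,u)$. So the conditional probability of $\mathcal C\cap\{y\le V<2y\}$ is at most $\frac{24}{200}r_n\min(1,y/U)$. The conditional expectation of $\one_{\mathcal C}\sqrt{U/V}$ is therefore at most
\[\frac{24}{200}\,r_n\sum_{l\ge0}\min\Big(\sqrt{\frac U{2^ln}},\sqrt{\frac{2^ln}U}\Big)\le\frac{24}{200}\,r_n\,\frac2{1-2^{-1/2}}\le r_n .\]
Consequently $\int_{\mathcal C}f^2\sqrt{U/V}\,d\nu\le r_n\|f\|^2$.

The reflection $(x_i)\mapsto(n-x_{2K+1-i})$ preserves $\nu$, exchanges the two traces and exchanges $U$ and $V$. Hence also $\int_{\mathcal C}f'^2\sqrt{V/U}\,d\nu\le r_n\|f'\|^2$. Since $ff'$ vanishes outside $\mathcal C$, the Cauchy--Schwarz inequality gives \eqref{oneparticle}. In other words, the orthogonal projections $P_\pm$ onto $\mathcal H_\pm$ satisfy $\|P_+P_-\|\le r_n$.

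We now use the Fock space formula \cite[Theorem~1.1]{LP}. For a square integrable function $F$ of $\mathcal N$, let
\[\nabla_xF:=F(\mathcal N+\delta_x)-F(\mathcal N),\qquad F_j(x^1,\dots,x^j):=\E\,\nabla_{x^1}\cdots\nabla_{x^j}F .\]
The formula states that, for two such functions,
\[\operatorname{Cov}(F,F')=\sum_{j\ge1}\frac{p^j}{j!}\langle F_j,F'_j\rangle_{\el^2(\nu^{\otimes j})}.\]
Let $F$ be a function of $(X_t)_{t\le0}$. Then $F_j$ depends only on the past traces of its arguments, and vanishes if one of these is empty. This means that $F_j\in\mathcal H_-^{\otimes j}$. Likewise $F'_j\in\mathcal H_+^{\otimes j}$ if $F'$ is a function of $(X_t)_{t\ge n}$. As $\|(P_+P_-)^{\otimes j}\|\le r_n^j\le r_n$, we obtain
\[|\operatorname{Cov}(F,F')|\le r_n\sum_{j\ge1}\frac{p^j}{j!}\|F_j\|\,\|F'_j\|\le r_n\sqrt{\operatorname{Var}F\,\operatorname{Var}F'} .\qedhere\]
\end{proof}

\subsection{Construction of $h$}

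In the first part of Theorem~\ref{C} we take $G\equiv1$. Let $H(M):=\lceil M^2b_{M^2}^{-1/2}\rceil$. In both parts of the theorem,
\begin{equation}\label{liminf}
\liminf_{M\to\infty}G(H(M))\,e^{-R(M)/202}=0 .
\end{equation}
This is clear if $G\equiv1$. In the second part, $H(M)=M^3$. For every $j$ we have $R(j^3)-R(j)\le2r_j\log j\le2R(j)$. So $R(n)\le3R(M)+3$ for $M=\lfloor n^{1/3}\rfloor$, and \eqref{liminf} follows from \eqref{G}.

Let $J_k:=2^k$. By \eqref{Kstar} and \eqref{liminf}, we can choose $M_k\ge2^{k+1}$ such that $H_k:=H(M_k)$ and the number $K_k^*$ attached to $M_k$ satisfy
\begin{equation}\label{choice}
2^{J_k}G(H_k)/K_k^*\le2^{-k}.
\end{equation}
In particular $K_k^*\ge2^{J_k}$. \emph{Level} $k$ consists of the $J_k$ components with parameters
\[M=M_k,\qquad H=H_k,\qquad p=\frac1{J_kH_k^2},\qquad K=2^{-j}K_k^*\quad(0\le j<J_k).\]
We take all components of all levels independent. The number $Z$ of clusters having a point at $0$ is a Poisson variable, with mean at most $\sum_k2K_k^*/H_k^2\le1$. So the sum $h$ of all the components is well defined. Put $Y':=m+h$.

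By (F1) and Proposition~\ref{mixC}, we have $\rho_{Y'}(n)\le r_n$ and
\[\beta_{Y'}(n)\le\sum_{k:M_k^2\ge n}\frac{2M_k^2}{H_k^2}\le2b_n\sum_kM_k^{-2}\le b_n .\]
The process $Y$ will be a multiple of $Y'$, so d) and f) hold.

\subsection{Proof of a) and c')}

\begin{lem}\label{varC}
Let $\theta:=\E\min(1,D/N)$. Every component satisfies
\[\sigma_N(X)^2\le8NpH^2\min\big(K\theta,(K\theta)^{-1}\big).\]
\end{lem}

\begin{proof}
Let $\psi_l:=\E(1-(D_1+\dots+D_l)/N)_+$, where the $D_i$ are independent copies of $D$. By (P), the clusters with both $x_i$ and $x_j$ in $[1,N]$ have $\nu$-measure $N\psi_{|i-j|}$. Hence
\[\sigma_N(X)^2=Np\,\frac{H^2}{K^2}\sum_{i,j=1}^{2K}\varepsilon_i\varepsilon_j\psi_{|i-j|}.\]
We have $1-l\theta\le\psi_l\le(1-\theta)^l$. By the upper bound, the double sum is at most $4K/\theta$. Since $\sum_i\varepsilon_i=0$, we may also replace $\psi$ by $\psi-1$ in it. The lower bound then shows that it is at most $8K^3\theta$.
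\end{proof}

The components of one level have the same $\theta$, and their parameters $K$ are distinct powers of $2$. So the minima in Lemma~\ref{varC} add up to at most $4$, and level $k$ contributes at most $32N/J_k$ to $\sigma_N(h)^2$. In particular
\begin{equation}\label{33}
\sigma_N(Y')^2\le33N .
\end{equation}

The sum of $m$ and the first $l$ levels is centered, square integrable and finitely dependent. It therefore satisfies the central limit theorem, with limiting variance $v_l$ equal to the limit of its normalized variances. The $v_l$ increase to some $v\in[1,33]$. The remaining levels contribute at most $32\cdot2^{-l}N$ to the variance, for every $N$. By \cite[Theorem~4.2]{Bi}, the process $Y:=Y'/\sqrt v$ satisfies a), and the same bound gives c').

\subsection{Proof of non-tightness}

Let $n:=H_k^2$. Consider the complete clusters of level $k$ with $1\le x_1\le n/2$, counted with their multiplicities $\mathcal N_x$. For large $k$ they lie in $[1,n]$. By \eqref{eta}, $(1-\eta)^{2K-1}\ge1/2$. So their number is a Poisson variable whose mean lies in $[1/5,1/2]$ for large $k$.

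Each of these clusters contributes exactly $H_k$ to the sum of $Y'$ over $[x_1,x_K]$. Call it \emph{spoiled} if the rest of this sum exceeds $H_k/2$ in absolute value. We use the Mecke identity
\[\E[\mathcal N_xF(\mathcal N-\delta_x)]=p\nu(\{x\})\,\E F(\mathcal N).\]
Together with \eqref{33}, it shows that the expected number of spoiled clusters is at most
\[\frac12\max_{N\le M_k^2}\mu\big(|S_N(Y')|>H_k/2\big)\le66\,M_k^2/H_k^2\to0 .\]
Therefore
\[\liminf_{k\to\infty}\mu\big(\Delta_{H_k^2}(Y',M_k^2)\ge H_k/2\big)\ge1-e^{-1/5}.\]
Since $M_k^2=o(H_k^2)$, property b) follows from (F3).

\subsection{Moments}

Let $\Phi(x):=x^2G(x)$. The doubling condition gives constants $C,d$ such that $\Phi(\lambda x)\le C\lambda^d\Phi(x)$ for all $\lambda\ge1$. Let $a_1,\dots,a_Z$ be the amplitudes $H/K$ of the clusters having a point at $0$. On $\{Z\ge1\}$,
\[\Phi(|h_0|)\le\Phi\big(Z\max_ia_i\big)\le CZ^d\sum_i\Phi(a_i).\]
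By the Mecke identity and \eqref{choice},
\[\E\Phi(|h_0|)\le C\,\E(1+Z)^d\sum_{\text{components}}2Kp\,\Phi(H/K)\le C\,\E(1+Z)^d\sum_k\frac{2^{J_k}G(H_k)}{K_k^*}<\infty .\]
As $|Y_0|\le1+|h_0|$, this completes the proof of Theorem~\ref{C}.

\section{Proof of Theorem \ref{D}}

\subsection{Construction of a process with sublinear variance}

Let $(\epsilon_t)$ be the coordinates of $\R^\Z$, made i.i.d.\ standard normal. Let $L_k$ be positive integers with $L_k\ge4L_{k-1}$, to be chosen below. Put
\[\gamma_k:=32k^{-2/3},\qquad c_k:=\frac{\gamma_k}{\sqrt{L_k}},\qquad\ell_k:=L_1+\dots+L_k,\qquad(A_kx)_t:=\frac1{L_k}\sum_{j=1}^{L_k}x_{t-j}.\]
Let $\chi_k(y):=\max(-c_k,\min(y,c_k))$. Define $X^{(0)}:=\epsilon$ and
\begin{equation}\label{cascade}
X^{(k)}_t:=X^{(k-1)}_t-\frac1{k+1}\,\chi_k\big((A_kX^{(k-1)})_t\big).
\end{equation}
Then $X^{(k)}_t$ is an odd function of $\epsilon_{t-\ell_k},\dots,\epsilon_t$. Since $\sum c_k<\infty$, it converges uniformly on $\R^\Z$ to a limit
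\[X_t=\epsilon_t+F(\epsilon_{t-1},\epsilon_{t-2},\dots),\]
where $F$ is a bounded Borel function. The process $X$ is stationary and centered, and all its moments are finite.

\begin{propo}\label{sublinear}
The $L_k$ can be chosen so that, along some sequence $N_k\to\infty$, we have $\sigma_{N_k}(X)^2/N_k\to0$ and $\sigma_{N_k}(X)\ge\frac12N_k^{1/4}-1$.
\end{propo}

\begin{proof}
Consider the centered, square integrable processes $\xi$ obtained by shifting a function of finitely many $\epsilon_t$. For these, $s(\xi):=\lim\sigma_N(\xi)/\sqrt N$ exists and is a seminorm, and $s(\xi-A_k\xi)=0$. Put $s_k:=s(X^{(k)})$, so that $s_0=1$. We choose the $L_k$ recursively so that
\begin{equation}\label{sk}
|(k+1)s_k-1|\le\frac18\sum_{j=1}^kj^{-4/3}\le\frac12 .
\end{equation}

Assume \eqref{sk} for $k-1$. Let $e:=A_kX^{(k-1)}-\chi_k(A_kX^{(k-1)})$. By \eqref{cascade},
\[(k+1)X^{(k)}=kX^{(k-1)}+(X^{(k-1)}-A_kX^{(k-1)})+e,\]
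so $|(k+1)s_k-ks_{k-1}|\le s(e)$. The process $e$ is centered and $\ell_k$-dependent, and $2\ell_k+1\le5L_k$. Hence
\[s(e)^2\le5L_k\E e_0^2=5\,\E\Big(\frac{|S_{L_k}(X^{(k-1)})|}{\sqrt{L_k}}-\gamma_k\Big)_+^2 .\]
The process $X^{(k-1)}$ does not depend on $L_k$. It satisfies the central limit theorem, with convergence of second moments. Using $(y-\gamma)_+\le y^2/(4\gamma)$, we see that as $L_k\to\infty$ the right-hand side tends to
\[5\,\E(s_{k-1}|\epsilon_0|-\gamma_k)_+^2\le\frac{15}{16}\,\frac{s_{k-1}^4}{\gamma_k^2}.\]
Now $0<s_{k-1}\le2/k$. So for every sufficiently large $L_k$ we have $s(e)\le s_{k-1}^2/\gamma_k\le k^{-4/3}/8$, which gives \eqref{sk} for $k$.

Once $L_k$ is fixed, choose $N_k>N_{k-1}$ (with $N_0:=1$) such that
\[\tfrac12N_k^{1/4}\le\sigma_{N_k}(X^{(k)})\le2s_k\sqrt{N_k}.\]
At each step we also take $L_j$ so large that $c_j\le2^{-j}/N_{j-1}$. Then $\|X_0-X_0^{(k)}\|_\infty\le1/N_k$, and hence $|\sigma_{N_k}(X)-\sigma_{N_k}(X^{(k)})|\le1$. Since $s_k\to0$, the proposition follows.
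\end{proof}

\subsection{Mixing rates}

\begin{propo}\label{phi}
For every $l\ge1$, we have $\phi_X(\ell_l+1)^2\le3\sum_{k>l}\gamma_k^2$. In particular, $X$ is $\phi$-mixing.
\end{propo}

\begin{proof}
Fix two deterministic pasts $(\epsilon_t)_{t\le0}$ and $(\tilde\epsilon_t)_{t\le0}$ which agree on $(-\ell_l,0]$, and fix a real sequence $y=(y_t)_{t\ge1}$. Solving $\epsilon_t=y_t-F(\epsilon_{t-1},\dots)$ recursively, we extend each past in the unique way such that $X_t=\tilde X_t=y_t$ for all $t\ge1$. Put $d^{(k)}_t:=|X^{(k)}_t-\tilde X^{(k)}_t|$ for $t\ge1$, and $d^{(k)}_t:=0$ for $t\le0$. We first show that
\begin{equation}\label{ell2}
\sum_{t\ge1}(d_t^{(0)})^2\le12\sum_{k>l}\gamma_k^2 .
\end{equation}

Compare the truncated averages in \eqref{cascade} for the two configurations. If $t>L_k$, they differ by at most $(A_kd^{(k-1)})_t$, because $\chi_k$ is $1$-Lipschitz. If $k\le l$, the same bound holds for all $t\ge1$, since $X^{(k-1)}$ and $\tilde X^{(k-1)}$ agree on $(-L_k,0]$. In the remaining cases they differ by at most $2c_k$. Thus, pointwise,
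\[d^{(k-1)}\le\frac{A_kd^{(k-1)}}{k+1}+d^{(k)}+f_k,\qquad f_k:=\frac{2c_k}{k+1}\,\one\{k>l\}\,\one_{[1,L_k]}.\]

Let $V_k:=\sum_{j\ge0}(k+1)^{-j}A_k^j$. This is the convolution with a non-negative kernel of mass $(k+1)/k$. For a sequence $d$ vanishing on $t\le0$, we have $(A_k^jd)_t=0$ when $j\ge t$. So iterating the last inequality gives $d^{(k-1)}\le V_k(d^{(k)}+f_k)$. Consequently, for every $i$,
\[d^{(0)}\le V_1\cdots V_id^{(i)}+\sum_{k\le i}w_k,\qquad w_k:=V_1\cdots V_kf_k .\]

The kernel of $V_1\cdots V_i$ has mass $i+1$. Since $X_t=\tilde X_t$ for $t\ge1$, we have $d^{(i)}\le2\sum_{j>i}c_j/(j+1)$. So the first term tends to $0$ as $i\to\infty$, and $d^{(0)}\le\sum_{k>l}w_k$. Moreover $\|w_k\|_\infty\le2c_k$ and $\|w_k\|_1\le2c_kL_k$. For $j\le k$ this gives
\[\langle w_j,w_k\rangle\le4c_jL_jc_k=4\gamma_j\gamma_k\sqrt{L_j/L_k}\le4\gamma_j\gamma_k2^{j-k}.\]
Summing over $j,k>l$ proves \eqref{ell2}.

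Let $P$ and $\tilde P$ be the conditional laws of $(X_t)_{t\ge1}$ given the two pasts. Given $X_1=y_1,\dots,X_{t-1}=y_{t-1}$, the variable $X_t$ is normal with variance $1$ under both laws. The two conditional means differ by $|\epsilon_t-\tilde\epsilon_t|=d_t^{(0)}$. Since \eqref{ell2} holds for every $y$, the chain rule shows that the relative entropy of $P$ with respect to $\tilde P$ is at most $6\sum_{k>l}\gamma_k^2$. By Pinsker's inequality,
\[\sup_B|P(B)-\tilde P(B)|\le\Big(3\sum_{k>l}\gamma_k^2\Big)^{1/2}.\]
Now integrate over the common values $\epsilon_t$, $-\ell_l<t\le0$. The same bound then holds for the conditional laws of $(X_t)_{t\ge1}$ given any two values of $(\epsilon_t)_{t\le-\ell_l}$. As $(X_t)_{t\le-\ell_l}$ is a function of these variables, the proposition follows.
\end{proof}

\subsection{Proof of the central limit theorem and of non-tightness}

The covariances of $X$ tend to $0$, so $\sigma_n(X)$ is either bounded or tends to infinity \cite[Theorem~18.2.2]{IL}. By Proposition~\ref{sublinear} it tends to infinity. A centered $\phi$-mixing sequence with a moment of order greater than $2$ and $\sigma_n\to\infty$ satisfies the central limit theorem with normalization $\sigma_n$ \cite[Theorem~18.5.1]{IL}. Hence $X$ does.

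Extract from $(N_k)$ a subsequence $(n_i)$ such that $a_i:=\sigma_{n_i}(X)$ is positive and strictly increasing, $a_i^2/n_i\le2^{-i}$, and $\sum_i1/n_i\le1$. Let $(\zeta_t)$ be i.i.d.\ and independent of $X$, with $\mu(\zeta_0=a_i)=1/n_i$ for each $i$, and $\zeta_0=0$ otherwise. Then $\E\zeta_0^2\le1$. Define
\[Y_t:=X_t+\zeta_t-\zeta_{t-1}.\]
By (F1), $\phi_Y(n)\le\phi_X(n)$ for $n\ge2$. Since $\|S_n(Y)-S_n(X)\|_2\le2$, we have $\sigma_n(Y)/\sigma_n(X)\to1$, and $Y$ satisfies the central limit theorem with normalization $\sigma_n(Y)$.

With probability at least $1-e^{-1}$, some $t\in[1,n_i]$ has $\zeta_t=a_i$. The probability that some such $t$ also has $\zeta_{t-1}>a_i/2$ is at most $\mu(\zeta_0>a_i/2)$, which tends to $0$. Finally, $X-\epsilon$ is bounded and $a_i\ge\frac12n_i^{1/4}-1$, so $\max_{1\le t\le n_i}|X_t|/a_i\to0$ in probability. Therefore
\[\liminf_{i\to\infty}\mu\big(\Delta_{n_i}(Y,1)\ge a_i/4\big)\ge1-e^{-1}.\]
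By (F3), the weak invariance principle fails. This proves Theorem~\ref{D}.

\end{document}
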